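\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}{Problem}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bv}[1]{[\![#1]\!]}

\title{Isomorphisms of ultraproducts when the continuum is $\aleph_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ultraproducts, strong independence property, finite fields, bigness notions, diamond, Proper Forcing Axiom}

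\begin{document}

\begin{abstract}
Shelah produced a model with $2^{\aleph_0}=\aleph_3$ and an ultrafilter on $\omega$ for which all isomorphisms between ultraproducts of countable structures with the strong independence property are product isomorphisms. We lower the continuum to $\aleph_2$, the least possible value. For slowly growing finite structures we need no forcing: the conclusion follows from $2^{\aleph_0}=\aleph_2$ and an instance of diamond, hence from the Proper Forcing Axiom. The failure of CH does not suffice for the unrestricted conclusion, even for finite fields. It is, however, equivalent to a positive answer to the question of Jarden which motivated Shelah's theorem.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Under CH, infinite ultraproducts over $\omega$ of countable structures in a countable vocabulary are saturated. This gives the following principle.
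\begin{description}
\item[(Iso)] Two such ultraproducts are isomorphic as soon as they are elementarily equivalent.
\end{description}
Shelah \cite{I,II} showed that (Iso) can fail badly, for example in the Ax--Kochen isomorphism theorem. Jarden asked whether it can fail for two ultraproducts of finite fields by the same ultrafilter. Shelah answered this in \cite{III} by constructing an ultrafilter of the following kind.

\begin{definition}
\begin{enumerate}
\item Let $N=(P,Q,R)$ with $R\subseteq P\times Q$. A \emph{pattern} is a function $\varepsilon$ from a finite subset of $P$ to $\{0,1\}$. An element $x\in Q$ \emph{realizes} it if $aRx\Leftrightarrow\varepsilon(a)=1$ for all $a$ in its domain. We call $N$ \emph{independent} if $P$ is infinite and all patterns are realized.
\item A nonprincipal ultrafilter $U$ on $\omega$ is \emph{rigid} if the following holds for all countable $N_n,N'_n$ whose $U$-ultraproducts are independent. Every isomorphism $F:\prod N_n/U\to\prod N'_n/U$ agrees on $P$ with a product $\prod F_n/U$ of functions $F_n:P_n\to P'_n$.
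\item Let $g:\omega\to\omega$ and $\lim_Ug=\infty$. Then $U$ is \emph{rigid below $g$} if (2) holds whenever $N_n,N'_n$ have at most $g(n)$ elements.
\end{enumerate}
\end{definition}

Independent structures are the models of the theory $t^{\rm ind}$ of \cite{III} with $P$ infinite. Suppose also that distinct elements of $Q$ have distinct neighbourhoods, as in $t^{\rm ind}_1$. Then $F$ is definable from $F\rest P$, so $F$ is a product of isomorphisms by \L o\'s's theorem.

\begin{theorem}[Shelah \cite{III}]
Over a model of GCH, a preparatory forcing followed by the addition of $\aleph_3$ Cohen reals produces a rigid ultrafilter.
\end{theorem}

As noted in \cite{III}, diamond on the ordinals below $\aleph_3$ of cofinality $\aleph_2$ can replace the preparation. The theorem has been applied to ultraproducts of symmetric groups by L\"ucke and Thomas \cite{LT}, and to universal sofic groups by De Bondt and Thom \cite{DT}. It leaves two natural problems.

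\begin{problem}
How small can the continuum be if there is a rigid ultrafilter? Is the failure of CH enough to give one?
\end{problem}

\begin{problem}
How much of this rigidity can be obtained without passing to a Cohen extension, for instance from a forcing axiom?
\end{problem}

Our main result is the following.

\begin{theorem}\label{main}
Let $\mu$ be regular and uncountable, let $W=\{\delta<\mu^+:\cf(\delta)=\mu\}$, and assume $\diamondsuit_W$.
\begin{enumerate}
\item After adding $\mu^+$ Cohen reals there is a rigid ultrafilter.
\item If $2^{\aleph_0}=\mu^+$, then already in $\mathbf V$ there are $U$ and $g$ such that $U$ is rigid below $g$.
\end{enumerate}
\end{theorem}

No further cardinal arithmetic is assumed. Taking $\mu=\aleph_1$ in (1) gives a rigid ultrafilter with $2^{\aleph_0}=\aleph_2$. The last remark of \cite{III} proposes, without proofs, to vary the cardinals, and its hypotheses formally allow this case. However, the chain condition argument there needs a bounded set of coordinates to carry at most $\mu$ approximations to the ultrafilter, while even a countable set carries at least $\aleph_2$ of them. We use a different construction.

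The Proper Forcing Axiom (PFA) implies $2^{\aleph_0}=\aleph_2$ (see \cite{J}). It also implies $\diamondsuit_W$ for $\mu=\aleph_1$; this is due to Baumgartner, and \cite{Vi} has a stronger result. So part (2) yields the following.

\begin{conclusion}\label{pfa}
PFA implies that some ultrafilter is rigid below some $g$. In particular, it implies that some infinite ultraproduct of prime fields over $\omega$ has no nontrivial automorphism. Assuming only $\diamondsuit_W$ for $\mu=\aleph_1$, each of these two statements is equivalent to the failure of CH.
\end{conclusion}

One would like the failure of CH to give a rigid ultrafilter, or all nonprincipal ultrafilters to be rigid in some model. Both hopes are false.

\begin{theorem}\label{limits}
\begin{enumerate}
\item If $\mathfrak d=\aleph_1$, then no ultrafilter is rigid.
\item If $\operatorname{cof}(\mathrm{null})=\aleph_1$, then there are finite fields $K_n\not\cong K'_n$ such that $\prod K_n/U\cong\prod K'_n/U$ for every nonprincipal $U$.
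\item In ZFC there are a nonprincipal $U$ and finite fields $K_n\not\cong K'_n$ such that $\prod K_n/U\cong\prod K'_n/U$.
\end{enumerate}
\end{theorem}

By (1), the value $\aleph_2$ is optimal. The iterated Sacks model over $\mathbf L$ satisfies $2^{\aleph_0}=\aleph_2$, $\diamondsuit_W$ for $\mu=\aleph_1$, and $\operatorname{cof}(\mathrm{null})=\aleph_1$. So by (2), the bound $g$ cannot be removed from Theorem \ref{main}(2). For Jarden's question itself we find the exact hypothesis, with no diamond.

\begin{theorem}\label{jarden}
The following are equivalent.
\begin{enumerate}
\item[(a)] CH fails.
\item[(b)] For some ultrafilter $U$ on $\omega$, two $U$-ultraproducts of finite fields are elementarily equivalent but not isomorphic.
\item[(c)] Clause (b) holds with any prescribed complete theory of an infinite ultraproduct of finite fields.
\end{enumerate}
\end{theorem}

We do not know whether diamond can be omitted from Theorem \ref{main}. Nor do we know whether PFA gives a rigid ultrafilter with no bound $g$.

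The bigness notion of \S1 is that of \cite{III}. We omit types by promising that club many sequences stay indiscernible, and we keep the promises while adding big elements. This method is Shelah's \cite{72,482}. The additional work here is to run it in a vocabulary of size continuum whose symbols have countable supports. Thus we can allow all the reals of the ground model at the very first step, which is what makes Theorem \ref{main}(2) possible. Building ultrafilters from independent families and the Cohen algebra is a standard device; see \cite{FS}, where it is used to compare ultrapowers by different ultrafilters. Related results on isomorphic ultrapowers, CH and cardinal invariants are in \cite{GS,Go}.

\begin{notation}
We write $\varphi^1$ for $\varphi$ and $\varphi^0$ for $\neg\varphi$. ``Definable in $M$'' allows parameters, and ``consistent'' for a type means finitely satisfiable in the model under discussion. The poset of finite partial functions from $X$ to $\omega$ is $\Fn(X)$. We fix a sufficiently large regular $\chi$ and a well-ordering $<^*$ of $H(\chi)$.
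\end{notation}

\section{Bigness and indiscernibles}

In this section $M$ is a model of Peano arithmetic in a vocabulary $\tau$, with induction for all $\tau$-formulas, and every element is named by a constant. A \emph{base} is a subvocabulary $\sigma$ containing the symbols of arithmetic. We write $\sigma+X$ for $\sigma$ together with constants for the elements of $X$. The set $\dcl(\sigma)$ of $\sigma$-definable elements is an elementary submodel of $M\rest\sigma$, so it includes every finite $\sigma$-definable set.

\begin{definition}
Let $N=(P,Q,R)$ be an independent structure definable in $M$.
\begin{enumerate}
\item A definable set $X$ is \emph{$N$-big} if for every $m<\omega$ there is a finite $e\subseteq P$ such that every pattern on at most $m$ elements of $P\setminus e$ is realized in $X\cap Q$.
\item A type is $N$-big if all its finite conjunctions define $N$-big sets.
\item $\sep(a,a',v)$ is the formula $aRv\leftrightarrow\neg a'Rv$. If it holds, $v$ \emph{separates} $a$ and $a'$.
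\end{enumerate}
When using $N$-bigness we consider only bases over which $N$ is definable.
\end{definition}

\begin{lemma}\label{big}
\begin{enumerate}
\item The definable sets which are not $N$-big form a proper ideal. Hence an $N$-big type over $\sigma$ extends to a complete $N$-big type over any base containing $\sigma$.
\item For a $\sigma$-formula $\varphi$, whether $\varphi(M,\bar d)$ is $N$-big depends only on the type of $\bar d$ over $\sigma$.
\item If $p$ is $N$-big over $\sigma$, $Z\subseteq P\setminus\dcl(\sigma)$ and $\varepsilon:Z\to 2$, then $p\cup\{(aRv)^{\varepsilon(a)}:a\in Z\}$ is $N$-big.
\item If $p$ is complete and $N$-big over $\sigma$, and $a\ne a'$ are elements of $P$ not both in $\dcl(\sigma)$, then $p\cup\{\sep(a,a',v)\}$ is $N$-big.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $Q$ is big. Suppose that $X_1,X_2$ are not big, as witnessed by $m_1,m_2$. Given a finite $e$, choose a pattern of size at most $m_1$ outside $e$ which $X_1$ omits. Then choose one of size at most $m_2$, outside $e$ and the first domain, which $X_2$ omits. Their union is omitted by $X_1\cup X_2$.

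(2) For fixed $m$ and a fixed size of $e$, the condition in the definition is first order.

(3) For a $\sigma$-definable big set, the sets $e$ can be chosen inside $\dcl(\sigma)$. After we prescribe a pattern on $a_1,\dots,a_l\in Z$, the set $e\cup\{a_1,\dots,a_l\}$ works for $m$, provided that $e$ worked for $m+l$.

(4) If one of the two elements is in $\dcl(\sigma)$, then $p$ decides its relation to $v$. Apply (3) to the remaining element or elements.
\end{proof}

Parts (1) and (2) also hold for the \emph{trivial} bigness notion, in which big means nonempty. The next lemma applies to both notions.

A \emph{block} is a sequence $B=\langle b_k:k<\omega\rangle$ of distinct elements. Let $\Ind(B,\sigma)$ be the set of formulas $\varphi(\bar b,v)\leftrightarrow\varphi(\bar b',v)$, where $\varphi$ is a $\sigma$-formula and $\bar b,\bar b'$ are increasing tuples from $B$. A type over $\sigma+B$ is \emph{uniform} if it is closed under replacing $\varphi(\bar b,v)$ by $\varphi(\bar b',v)$. Every type over $\sigma$ counts as uniform.

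\begin{lemma}\label{ramsey}
If $B$ is indiscernible over $\sigma$ and $p$ is a uniform big type over $\sigma+B$, then $p\cup\Ind(B,\sigma)$ is big.
\end{lemma}

\begin{proof}
Extend $p$ to a complete big type $q$ over $\sigma+B$. A finite subset $\Delta$ of $p\cup\Ind(B,\sigma)$ involves finitely many $\sigma$-formulas $\varphi$ and only $b_0,\dots,b_{n-1}$, say. By Ramsey's theorem there are $k_0<\dots<k_{n-1}$ such that, for each of these $\varphi$, whether $\varphi(\bar b,v)\in q$ is the same for all increasing $\bar b$ from $b_{k_0},\dots,b_{k_{n-1}}$. Replacing each $b_j$ by $b_{k_j}$ turns $\Delta$ into a subset of $q$, which is big. By Lemma \ref{big}(2), $\Delta$ is big.
\end{proof}

\begin{definition}
A triple $(B,a_0,a_1)$ \emph{splits over $\sigma$} (for $N$) if $B$ is a block indiscernible over $\sigma$, $a_0,a_1\in P$, and for every complete $N$-big type $p$ over $\sigma$ the type
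\[p\cup\Ind(B,\sigma)\cup\{\sep(a_0,a_1,v)\}\]
is $N$-big.
\end{definition}

This depends only on the complete theory of $M$ in $\sigma+B+\{a_0,a_1\}$. By Lemma \ref{big}(1), a triple which splits over $\sigma$ also splits over every smaller base over which $N$ is definable.

\section{Frames and promises}

\begin{hypothesis}\label{hyp}
In this section and the next, $\mu$ is regular and uncountable, $\lambda=\mu^+=2^{\aleph_0}$, and $\diamondsuit_W$ holds. In particular $\lambda^\mu=\lambda$. A \emph{small} set is a subset of $\lambda$ of size less than $\mu$.
\end{hypothesis}

We treat both parts of Theorem \ref{main} at once, by viewing an ultrafilter as a completion of a theory.

\begin{definition}
A \emph{frame} consists of vocabularies $\tau_A$ for $A\subseteq\lambda$, a consistent deductively closed theory $T$ in $\tau=\tau_\lambda$, and constants $c_\gamma\in\tau_{\{\gamma\}}$ for $\gamma<\lambda$, with the following properties.
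\begin{enumerate}
\item[(F1)] $|\tau|=\lambda$, the $\tau_A$ increase with $A$, and every symbol of $\tau_A$ lies in $\tau_{A'}$ for some countable $A'\subseteq A$.
\item[(F2)] The symbols of arithmetic lie in $\tau_\emptyset$, and $T$ contains Peano's axioms with induction for all $\tau$-formulas. For each $\tau_A$-formula $\varphi(u)$ there is a constant $d\in\tau_A$ with $T\vdash\exists u\,\varphi(u)\to\varphi(d)$.
\item[(F3)] Let $\gamma<\lambda$, let $\theta(v)$ be a $\tau_\gamma$-formula, and let $\varphi_j(\bar u)$ be a $\tau_{A_j}$-formula for $j<l$. Let $\Theta$ be a Boolean combination of sentences $\varphi_j(\bar d)$, where the $\bar d$ are tuples of constants from $\tau_\gamma$. If $T\vdash\theta(c_\gamma)\to\Theta$, then there are $\tau_{A_j\cap\gamma}$-formulas $\varphi_j'(\bar u,v)$ such that
\[T\vdash\forall v\,(\theta(v)\to\Theta'(v)).\]
Here $\Theta'$ results from $\Theta$ by replacing each $\varphi_j(\bar d)$ by $\varphi_j'(\bar d,v)$.
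\end{enumerate}
\end{definition}

A completion $T^*$ of $T$ has a canonical model $M$, whose elements are the values of the constants. Put $M_A=\dcl(\tau_A)$. By (F2), this is the set of values of the constants in $\tau_A$.

We cannot realize all types over small sets of coordinates, as there are too many. We realize those that have a short description.

\begin{definition}
A \emph{task} consists of a small set $A$, a countable sequence $s$ of $\tau_A$-formulas and subsets of $A$, and a formula $\psi$ of set theory. It \emph{specifies} $p$ if $\psi$ defines $p$ in $(H(\chi),\in,<^*)$ from the frame, $A$, $s$ and $T^*\rest\tau_A$. The model $M$ is \emph{rich} if it realizes every consistent type in countably many variables over $\tau_A$ which is specified by a task with first entry $A$.
\end{definition}

There are only $\lambda$ tasks. A rich model realizes all countable types. More generally, suppose that a consistent type over some $\tau_A$, with $A$ small, has a property defined from $T^*\rest\tau_A$ and finitely many formulas and subsets of $A$. Then a rich model realizes some consistent type with that property, namely the $<^*$-first one. This is how richness will be used.

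If $F:N\to N'$ is an isomorphism of definable independent structures, an \emph{$F$-triple} is a triple $(B,F(b_0),F(b_1))$ with $B$ a block in $P$. Splitting of $F$-triples always refers to $N'$.

\begin{theorem}\label{construction}
Every frame has a completion whose model $M$ is rich, makes $c_0$ nonstandard, and has the following property. For every isomorphism $F:N\to N'$ between independent structures definable in $M$ there is a small $A$, with $N'$ definable over $\tau_A$, such that no $F$-triple splits over $\tau_A$.
\end{theorem}

\begin{proof}
Enumerate $\tau$ as $\langle s_\xi:\xi<\lambda\rangle$. We use $\diamondsuit_W$ to predict a triple of formulas, intended to define $N'$, and a set $\Phi$ of pairs of constants. The prediction at $\delta$ is correct if it gives the formulas and the set $\Phi_\delta=\Phi\cap\{s_\xi:\xi<\delta\}^2$. List the tasks so that each occurs at cofinally many $\beta\notin W$.

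By induction on $\beta<\lambda$ we choose increasing complete $\tau_\beta$-theories $T_\beta$ consistent with $T$, with canonical models $M_\beta$. We also choose a set $E\subseteq W$ of \emph{active} stages. At each $\rho\in E$ we make a \emph{promise}, which is a sequence $\langle B^\rho_i:i<\mu\rangle$ of blocks named by constants of $\tau_\rho$. The induction hypothesis is:
\begin{enumerate}
\item[$(*)_\beta$] if $\rho\in E\cap\beta$ and $A\subseteq\beta$ is small, then for club many $i<\mu$ the block $B^\rho_i$ is indiscernible in $M_\beta$ over
\[\tau_A+\bigcup\{B^\pi_i:\pi\in E\cap A\cap\rho\}.\]
\end{enumerate}
The theory $T_0$ is arbitrary. When we work with $\beta$, we fix a continuous increasing sequence $\langle A_i:i<\mu\rangle$ of small sets with union $\beta$. For limit $i$ we put
\[\sigma_i=\bigcup_{j<i}\tau_{A_j},\qquad
D^\rho_i=\bigcup\{B^\pi_i:\pi\in E\cap A_i\cap\rho\}.\]

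\medskip
\noindent\textsc{The successor step: choosing a type.}
Assume $(*)_\beta$. By diagonal intersection there is a club $C\subseteq\mu$ of limit ordinals such that $B^\rho_i$ is indiscernible over $\sigma_i+D^\rho_i$ whenever $i\in C$ and $\rho\in E\cap A_i$.

Declare $\beta$ active if $\beta\in W$, the predicted formulas define an independent structure $N'$ in $M_\beta$, and the following holds. For every small $A\subseteq\beta$ with $N'$ definable over $\tau_A$, some triple $(B,a_0,a_1)$ of $M_\beta$ splits over $\tau_A$ and has $(b_0,a_0),(b_1,a_1)\in\Phi_\beta$.

If $\beta$ is active, we use $N'$-bigness and start with the empty type. For each $i\in C$ choose a small $A_i^*\subseteq\beta$ with $\sigma_i+D^\beta_i\subseteq\tau_{A_i^*}$ and $N'$ definable over $\tau_{A_i^*}$. Then choose a triple $(B^\beta_i,a^\beta_{i,0},a^\beta_{i,1})$ as above which splits over $\tau_{A_i^*}$. For $i\notin C$ the block $B^\beta_i$ is arbitrary.

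If $\beta$ is not active, we use trivial bigness. Suppose that the task listed at $\beta$ has $A\subseteq\beta$ and specifies a consistent type. Code its variables by one variable, using arithmetical coding of finite sequences, and start with the resulting type. Otherwise start with the empty type. For $\beta=0$ we start instead with $\{v>m:m<\omega\}$.

Shrink $C$ so that $\sigma_{\min C}$ contains the symbols of the starting type and, in the active case, those defining $N'$. Arrange also that for $i<i'$ in $C$, the base $\sigma_{i'}$ contains the constants of $B^\rho_i$ for all $\rho\in E\cap A_i$. In the active case it should contain $\tau_{A_i^*}$ and the constants of the $i$th triple as well.

Now choose increasing complete big types $q_i$ over $\sigma_i$, for $i\in C$, extending the starting type. At limit points of $C$ take unions. Given $q_i$, go through the ordinals $\rho\in E\cap A_i$ in increasing order, again taking unions at limits. On reaching $\rho$ we have a complete big type over $\sigma_i+D^\rho_i$. By Lemma \ref{ramsey} we can add $\Ind(B^\rho_i,\sigma_i+D^\rho_i)$ and complete the result to a big type over $\sigma_i+D^\rho_i+B^\rho_i$. If $\beta$ is active, we next extend to a complete big type over $\tau_{A_i^*}$. By splitting we can then add
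\[\Ind(B^\beta_i,\tau_{A_i^*})\cup\{\sep(a^\beta_{i,0},a^\beta_{i,1},v)\}.\]
Finally, extend to a complete big type over $\sigma_{i'}$, where $i'$ is the next element of $C$.

The union $q$ of the $q_i$ is a complete type over $\tau_\beta$. It contains $\Ind(B^\rho_i,\sigma_i+D^\rho_i)$ whenever $i\in C$ and $\rho\in E\cap(A_i\cup\{\beta\})$.

\medskip
\noindent\textsc{The successor step: extending the theory.}
Let $\Sigma$ say that, for all $i,\rho$ as in the last sentence, $B^\rho_i$ is indiscernible over
\[\bigcup_{j<i}\tau_{A_j\cup\{\beta\}}+D^\rho_i.\]
We claim that $T\cup q(c_\beta)\cup\Sigma$ is consistent. Otherwise $T\vdash\theta(c_\beta)\to\neg\Theta$, where $\theta\in q$ and $\Theta$ is a finite conjunction of sentences
\[\varphi(\bar b,\bar d)\leftrightarrow\varphi(\bar b',\bar d).\]
In each of them, for some $i$ and $\rho$, the tuples $\bar b,\bar b'$ are increasing from $B^\rho_i$, the tuple $\bar d$ is from $D^\rho_i$, and $\varphi$ is a $\tau_{A_j\cup\{\beta\}}$-formula with $j<i$. By (F3) we can replace each such $\varphi$ by a $\tau_{A_j}$-formula $\varphi'$ so that $T\vdash\forall v(\theta(v)\to\neg\Theta'(v))$. But every conjunct of $\Theta'$ lies in $q$, a contradiction.

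Let $T_{\beta+1}$ be a complete $\tau_{\beta+1}$-theory containing $q(c_\beta)\cup\Sigma$ and consistent with $T$. It extends $T_\beta$, and $\Sigma$ gives $(*)_{\beta+1}$.

\medskip
\noindent\textsc{The case $\cf(\beta)=\aleph_0$.}
Fix a countable cofinal $I\subseteq\beta$. By the induction hypothesis there is a club $C$ of limit ordinals such that, for $i\in C$, $\gamma\in I$ and $\rho\in E\cap A_i\cap\gamma$, the block $B^\rho_i$ is indiscernible in $M_\gamma$ over $\bigcup_{j<i}\tau_{A_j\cap\gamma}+D^\rho_i$. Let $\Sigma$ say that $B^\rho_i$ is indiscernible over $\sigma_i+D^\rho_i$, for all $i\in C$ and $\rho\in E\cap A_i$.

Suppose that $T\cup\bigcup_{\gamma<\beta}T_\gamma\cup\Sigma$ is inconsistent. Then $T\vdash\theta\to\neg\Theta$, where $\Theta$ is a finite conjunction from $\Sigma$ and $\theta\in T_\gamma$. We may take $\gamma\in I$ above all the ordinals $\rho$ involved. Apply (F3) at $\gamma$. It gives $T\vdash\theta\to\neg\Theta'(0)$, whereas $\Theta'(0)\in T_\gamma$ by the choice of $C$. This is a contradiction. So we can choose $T_\beta$ containing $\Sigma$ and the earlier theories, and $(*)_\beta$ follows.

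\medskip
\noindent\textsc{The case $\cf(\beta)>\aleph_0$.}
By (F1) we can let $T_\beta=\bigcup_{\gamma<\beta}T_\gamma$. If $\cf(\beta)=\mu$, every small subset of $\beta$ is bounded, so $(*)_\beta$ holds. If $\cf(\beta)<\mu$, we use $\tau_A=\bigcup_{\gamma<\beta}\tau_{A\cap\gamma}$ and intersect $\cf(\beta)$ clubs.

\medskip
\noindent\textsc{Verification.}
Let $T^*=\bigcup_{\beta<\lambda}T_\beta$. Its model $M$ is rich, and $c_0$ is nonstandard. Suppose that $F:N\to N'$ violates the last assertion of the theorem. Let $\Phi$ consist of the pairs of constants naming pairs $(b,F(b))$ with $b\in P$.

For each $\gamma<\lambda$, fix a cofinal family of at most $\mu$ small subsets of $\gamma$. For each member $A$ with $N'$ definable over $\tau_A$, fix constants naming an $F$-triple which splits over $\tau_A$. For club many $\delta$, the symbols defining $N'$ and all constants chosen for $\gamma<\delta$ lie in $\tau_\delta\cap\{s_\xi:\xi<\delta\}$. Take $\delta\in W$ in this club at which the prediction is correct. Small subsets of $\delta$ are bounded, so $\delta$ is active.

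Write $B^\delta_i=\langle b_{i,k}:k<\omega\rangle$. For club many $i$, the element $c_\delta\in Q'$ separates $F(b_{i,0})$ and $F(b_{i,1})$. Hence $y=F^{-1}(c_\delta)$ separates $b_{i,0}$ and $b_{i,1}$ for club many $i$. But the formula $uRy$ is over $\tau_A$ for some small $A$. This contradicts $(*)_\beta$ for large $\beta$.
\end{proof}

\section{Definability}

\begin{theorem}\label{definable}
In the model $M$ of Theorem \ref{construction}, if $F:N\to N'$ is an isomorphism between definable independent structures, then $F\rest P$ is definable.
\end{theorem}

The proof occupies this section. Bigness refers to $N'=(P',Q',R')$.

Choose a small $A_0$ such that $N,N'$ are definable over $\tau_{A_0}$ and no $F$-triple splits over $\tau_{A_0}$. There is an injection $\eta:P'\cap M_{A_0}\to2^\omega$, because $\lambda=2^{\aleph_0}$. The type
\[\{Q'(v_k):k<\omega\}\cup\{(aR'v_k)^{\eta(a)(k)}:a\in P'\cap M_{A_0},\ k<\omega\}\]
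is consistent, since $N'$ is independent. So by richness there are $x_k\in Q'$, for $k<\omega$, such that any two elements of $P'\cap M_{A_0}$ are separated by some $x_k$.

Fix a small $A\supseteq A_0$ such that $M_A$ contains every $F^{-1}(x_k)$. Put $\sigma=\tau_A$ and $K=M_A$. No $F$-triple splits over $\sigma$. The letters $t,t'$ will denote $\sigma$-definable functions from $P$ to $P'$.

\begin{claim}\label{notboth}
If a block $B\subseteq P$ is indiscernible over $\sigma$, then $F(b_0)$ and $F(b_1)$ are not both in $K$.
\end{claim}

\begin{proof}
They are not both in $M_{A_0}$, since otherwise some $F^{-1}(x_k)\in K$ would separate $b_0$ and $b_1$. Suppose that both are in $K$, and let $p$ be a complete big type over $\tau_{A_0}$. By Lemma \ref{big}(4), $p\cup\{\sep(F(b_0),F(b_1),v)\}$ is big. It is a type over $\sigma$, so by Lemma \ref{ramsey} we can add $\Ind(B,\sigma)$. Thus $(B,F(b_0),F(b_1))$ splits over $\tau_{A_0}$, a contradiction.
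\end{proof}

\begin{claim}\label{term}
For every $b\in P\setminus K$ there is $t$ with $F(b)=t(b)$.
\end{claim}

\begin{proof}
Otherwise $a=F(b)\notin\dcl(\sigma+b)$. Work for a moment in a sufficiently saturated and homogeneous elementary extension of $M$. Choose a block $B^*$ indiscernible over $\sigma$ which starts with $b$. The type of $a$ over $\sigma+b$ is not algebraic, so it has a realization $a^*\notin\dcl(\sigma+B^*)$. Move $a^*$ to $a$ by an automorphism of the $\sigma$-reduct fixing $b$.

This shows that it is consistent to have a block $B$, indiscernible over $\sigma$, with $b_0=b$ and $a\notin\dcl(\sigma+B)$. By richness there is such a block in $M$. Given a complete big $p$ over $\sigma$, extend $p\cup\Ind(B,\sigma)$ to a complete big type over $\sigma+B$, and apply Lemma \ref{big}(4). We see that $(B,F(b_0),F(b_1))$ splits over $\sigma$, a contradiction.
\end{proof}

\begin{claim}\label{same}
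If $b,b'\in P\setminus K$ have the same type over $\sigma$ and $F(b)=t(b)$, then $F(b')=t(b')$.
\end{claim}

\begin{proof}
First let $B\subseteq P$ be a block indiscernible over $\sigma$, with $F(b_0)=t(b_0)$ and $F(b_1)=t'(b_1)$. We show that $t$ and $t'$ agree on $B$.

Suppose not. Then $t(b_k)\ne t'(b_k)$ for all $k$. If $t(b_k)=t'(b_l)$ for some $k<l$, indiscernibility gives
\[t(b_1)=t'(b_2)=t(b_0)=t'(b_1),\]
which is impossible. The case $k>l$ is symmetric. So $Z=\{t(b_k):k<\omega\}$ and $Z'=\{t'(b_k):k<\omega\}$ are disjoint. Each of them is either a singleton in $K$ or disjoint from $K$. By Claim \ref{notboth}, at least one is disjoint from $K$.

Let $p$ be a complete big type over $\sigma$. By Lemma \ref{big}(3), for a suitable $\varepsilon\in\{0,1\}$ the type
\[p\cup\{(t(b_k)R'v)^\varepsilon\wedge(t'(b_k)R'v)^{1-\varepsilon}:k<\omega\}\]
is big. It is uniform, so we can add $\Ind(B,\sigma)$ by Lemma \ref{ramsey}. Thus $(B,F(b_0),F(b_1))$ splits over $\sigma$, a contradiction.

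Now let $b,b'$ be as in the claim. Take a global coheir of their type over the model $K$, and a Morley sequence $I$ of it over $K\cup\{b,b'\}$. Both $\langle b\rangle^\frown I$ and $\langle b'\rangle^\frown I$ are blocks indiscernible over $\sigma$. By richness there is a sequence $I$ in $M$ with this last property. Apply Claim \ref{term} to $b'$ and to the first term of $I$, and then apply the first part of the proof to both blocks.
\end{proof}

So for each nonalgebraic complete type $r$ over $\sigma$ which is realized in $P$, there is $t_r$ agreeing with $F$ on all realizations of $r$. By richness $r$ has more than one realization. As $F$ is injective, $t_r$ is not constant on $r$. Hence $F(b)\notin K$ for all $b\in P\setminus K$.

\begin{claim}\label{glue}
There is a single $t$ which agrees with $F$ on $P\setminus K$.
\end{claim}

\begin{proof}
Pick distinct $a^+,a^-\in P'\cap K$. By richness some $x$ realizes a complete big type $p$ over $\sigma$ containing $a^+R'v\wedge\neg a^-R'v$. Let $y=F^{-1}(x)$, and put
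\[\Err(t)=\{b\in P:\ t(b)R'x\leftrightarrow\neg bRy\}.\]
If $F(b)=t(b)$, then $b\notin\Err(t)$. So for $r$ as above, no realization of $r$ lies in $\Err(t_r)$. By richness, $r$ is inconsistent with $\Err(t_r)$. Hence some set $Z_r\subseteq P$ defined by a formula of $r$ is disjoint from $\Err(t_r)$.

Let $J$ be the family of $\sigma$-definable subsets of $P$ which are disjoint from $\Err(t)$ for some $t$. Definition by cases shows that $J$ is an ideal. The constant functions $a^+$ and $a^-$ show that $\{b\}\in J$ for each $b\in P\cap K$.

Suppose that $P\notin J$. Then there is a complete type over $\sigma$ containing $P(v)$ and no member of $J$. This property of a type is defined from $x,y$ and $A$, without reference to $F$. So by richness some such type $r$ is realized. It is nonalgebraic and $Z_r\in J$, a contradiction. Therefore $\Err(t)=\emptyset$ for some $t$.

Let $b\in P\setminus K$ have type $r$, and suppose that $t(b)\ne t_r(b)$. As $t_r(b)\notin K$, Lemma \ref{big}(4) shows that $p\cup\{\sep(t(b),t_r(b),v)\}$ is consistent. So the $\sigma$-formula
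\[(\exists u\in Z_r)\ \sep(t(u),t_r(u),v)\]
belongs to the complete type $p$, and it holds of $x$. A witness $u$ lies in $\Err(t)$ or in $\Err(t_r)$. Both are impossible.
\end{proof}

Fix this $t$ and let $D=\{b\in P:F(b)\ne t(b)\}$, so that $D\subseteq K$. It remains to show that $D$ is finite.

Otherwise choose $b_k\in D$ with $F(b_k)\notin\{F(b_l),t(b_l):l<k\}$. Assign values $0$ or $1$ to the elements $t(b_k),F(b_k)$ by induction on $k$, so that $t(b_k)$ and $F(b_k)$ get opposite values. By independence and richness, some $x'\in Q'$ separates all these pairs. The definable set
\[\{b\in P:\ t(b)R'x'\leftrightarrow\neg bR\,F^{-1}(x')\}\]
is then an infinite subset of $D$, hence of $K$. But by richness every infinite definable set has an element outside $K$. This contradiction proves Theorem \ref{definable}. \qed

\section{Back to ultraproducts}

\subsection*{Proof of Theorem \ref{main}(1)}
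Let $\lambda=\mu^+$ and let $G$ be generic for $\Fn(\lambda\times\omega)$. Since $\diamondsuit_W$ implies $2^\mu=\lambda$, we have $2^{\aleph_0}=\lambda$ in $\mathbf V[G]$. The forcing is ccc of size $\lambda$, so it preserves $\diamondsuit_W$, as one sees by predicting names. Thus Hypothesis \ref{hyp} holds in $\mathbf V[G]$, where we define a frame. Write $G_A$ for the restriction of $G$ to $A\times\omega$.

For countable $A\in\mathbf V$, the vocabulary $\tau_A$ has the symbols of arithmetic, a constant for each function $\omega\to\omega$ in $\mathbf V[G_A]$, and a predicate for each sequence $\langle S_n:n<\omega\rangle\in\mathbf V[G_A]$ of relations on $\omega$ of a fixed arity. For other $A$, take the union over the countable subsets of $A$ which lie in $\mathbf V$. Let $\mathfrak A_n$ be the $\tau$-structure on $\omega$ given by the $n$th coordinates. Let $T$ consist of the sentences true in $\mathfrak A_n$ for all but finitely many $n$. The constant $c_\gamma$ is the $\gamma$th Cohen real. Clauses (F1) and (F2) are clear.

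For (F3), we may assume that the $A_j$ are countable sets in $\mathbf V$. Choose $\Fn(A_j\times\omega)$-names for the sequences of relations defined by the $\varphi_j$. Choose $\Fn(\gamma\times\omega)$-names for the sequence defined by $\theta$ and for the constants $\bar d$. Some $p\in G$ forces that $\theta(c_\gamma)\to\Theta$ holds at every $n\ge n_0$. Increase $n_0$ so that $p$ is undefined at $(\gamma,n)$ for all $n\ge n_0$.

In $\mathbf V$, take a countable $\mathfrak N\prec H(\chi)$ containing all these objects. Still in $\mathbf V$, choose an $\mathfrak N$-generic $z$ for $\Fn((\lambda\setminus\gamma)\times\omega)$ which extends the part of $p$ on these coordinates. Let $z^{n,v}$ be $z$ with its value at $(\gamma,n)$ changed to $v$. It is again $\mathfrak N$-generic and lies in $\mathbf V$. Since $G_\gamma$ is generic over $\mathbf V$, the pair $(G_\gamma,z^{n,v})$ is $\mathfrak N$-generic. For $n\ge n_0$ it contains $p$.

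Let $\varphi'_j(\bar u,v)$ hold at $n$ if $\bar u$ lies in the $n$th relation of the name for $\varphi_j$, evaluated by $(G_\gamma,z^{n,v})$. This sequence of relations belongs to $\mathbf V[G_{A_j\cap\gamma}]$. Under the same evaluation, $\theta$ and the $\bar d$ keep their values, and $c_\gamma(n)$ becomes $v$. By the forcing theorem for $\mathfrak N$, the sentence $\forall v(\theta(v)\to\Theta'(v))$ holds at every $n\ge n_0$. This is (F3).

The completions of $T$ correspond to the nonprincipal ultrafilters $U$ on $\omega$, and the canonical model is $\prod\mathfrak A_n/U$. Every $U$-ultraproduct of countable structures $(P_n,Q_n,R_n)$ is, up to coordinatewise isomorphism, definable in this model. Every definable function is a product of functions. So the ultrafilter given by Theorems \ref{construction} and \ref{definable} is rigid. \qed

\medskip
For part (2) we transfer the construction from the Cohen algebra to $\mathcal P(\omega)$. Let $\mathbb B_\kappa$ be the completion of $\Fn(\kappa)$, and let $\dot c_\alpha$ name the generic natural number at $\alpha$.

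\begin{lemma}\label{transfer}
Let $\aleph_0\le\kappa\le2^{\aleph_0}$. There are functions $g_\alpha:\omega\to\omega$, for $\alpha<\kappa$, and a homomorphism $h:\mathcal P(\omega)\to\mathbb B_\kappa$ such that
\[h(\{n:g_\alpha(n)=m\})=\bv{\dot c_\alpha=m}.\]
Call $a:\omega\to\omega$ \emph{bounded} if $a\le f\circ g_0$ for some $f:\omega\to\omega$. Then:
\begin{enumerate}
\item each bounded $a$ has a name $\hat a$ for a natural number with $\bv{\hat a=l}=h(\{n:a(n)=l\})$ for all $l$;
\item $h(\{n:S(a_1(n),\dots,a_k(n))\})=\bv{S(\hat a_1,\dots,\hat a_k)}$ for all bounded $a_1,\dots,a_k$ and every relation $S$ on $\omega$ in $\mathbf V$;
\item if $\Vdash\dot d\le f(\dot c_0)$, then $\Vdash\dot d=\hat a$ for some bounded $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{EK} there are $g_\alpha$ such that for every $s\in\Fn(\kappa)$ the set $[s]=\{n:g_\alpha(n)=s(\alpha)\text{ for all }\alpha\in\operatorname{dom}s\}$ is nonempty. So the displayed equations define a homomorphism on the subalgebra generated by the sets $[s]$. It extends to $\mathcal P(\omega)$ by Sikorski's theorem.

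A bounded function takes finitely many values on each set $\{n:g_0(n)=m\}$. Therefore the disjoint elements $h(\{n:a(n)=l\})$ have supremum $1$, which gives (1). The two sides of (2) agree below each $\bigwedge_j\bv{\hat a_j=l_j}$. For (3), take a maximal antichain of conditions $s$ deciding $\dot c_0$ and $\dot d$. The sets $[s]$ are disjoint. On $[s]$ let $a$ be the value which $s$ gives to $\dot d$, and elsewhere let $a$ be $0$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}(2)}
Now Hypothesis \ref{hyp} holds in $\mathbf V$. Besides the symbols of arithmetic, let $\tau_A$ have a constant for each nice $\Fn(A)$-name of a natural number, and a predicate for each nice $\Fn(A)$-name of a relation on $\omega$. Let $T$ consist of the sentences which $\Fn(\lambda)$ forces to hold in the resulting structure on $\omega$. Put $c_\gamma=\dot c_\gamma$. Again (F1) and (F2) are clear.

For (F3), take a countable $\mathfrak N\prec H(\chi)$ containing the relevant names and $\gamma$. Choose an $\mathfrak N$-generic $z\in\mathbf V$ for $\Fn(\lambda\setminus(\gamma+1))$. If $H$ is $\mathbf V$-generic for $\Fn(\gamma)$ and $v\in\omega$, then $H$, $\{(\gamma,v)\}$ and $z$ together form an $\mathfrak N$-generic filter. Let $\varphi_j'$ name the set of $(\bar u,v)$ such that $\varphi_j(\bar u)$ holds under this filter. It depends only on the coordinates in $A_j\cap\gamma$. As before, the forcing theorem for $\mathfrak N$ gives (F3).

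Let $T^*$ and $M$ come from Theorem \ref{construction}. The set $\{\bv{\varphi}:\varphi\in T^*\}$ is an ultrafilter on $\mathbb B_\lambda$. Apply Lemma \ref{transfer} with $\kappa=\lambda$, let $U$ be the preimage of this ultrafilter under $h$, and let $g=g_0$. Since $c_0$ is nonstandard, $\lim_Ug=\infty$.

By the lemma, $a/U\mapsto\hat a$ is a bijection from the initial segment of $\omega^\omega/U$ represented by bounded functions onto the initial segment $I$ of $M$ consisting of the elements below some $f(c_0)$. It preserves all relations on $\omega$ from $\mathbf V$.

Suppose that $N_n,N'_n$ have at most $g(n)$ elements and have independent ultraproducts. We may assume that their universes are subsets of $g(n)$, so both sequences are coded by bounded functions. The bijection then identifies the two ultraproducts with structures definable in $M$. If $F$ is an isomorphism between them, $F\rest P$ is a definable subset of $c_0\times c_0$ by Theorem \ref{definable}. By induction in $M$, it is coded by an element of $I$. This code comes from a bounded function, whose values code the required maps $F_n$. \qed

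\subsection*{Finite fields}
Let $\mathsf E(x,y)$ be the ring formula which says $\exists z\,(z^2=x+y)$ in characteristic different from $2$, and $\exists z\,((x+y)(z^2+z)=1)$ in characteristic $2$. It is symmetric. We use the following consequence of Weil's bounds \cite{We} for multiplicative and additive character sums (compare Duret \cite{Du}).
\begin{enumerate}
\item[$(\boxtimes)$] For each $m$, in every sufficiently large finite field, every $\mathsf E$-pattern on at most $m$ elements is realized.
\end{enumerate}
Thus $(K,K,\mathsf E)$ is independent for every infinite ultraproduct $K$ of finite fields. If $U$ is rigid, every isomorphism between $U$-ultraproducts of finite fields is therefore a product of isomorphisms. If $U$ is rigid below $g$, the same holds for fields of size at most $g(n)$.

\begin{proof}[Proof of Conclusion \ref{pfa}]
If $U$ is rigid below $g$, let $p(n)$ be the largest prime not exceeding $\max(g(n),2)$. Then $\prod\mathbb F_{p(n)}/U$ is infinite and has no nontrivial automorphism. Under CH every infinite ultraproduct of finite fields over $\omega$ is saturated, so it has nontrivial automorphisms. If $\diamondsuit_W$ holds for $\mu=\aleph_1$ and CH fails, then $2^{\aleph_0}=\aleph_2$ and Theorem \ref{main}(2) applies. As noted in the introduction, PFA implies these hypotheses.
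\end{proof}

\section{The role of CH}

Diamond is not used in this section.

\begin{lemma}\label{limit}
Let $\kappa\le2^{\aleph_0}$ be regular and uncountable. For $m<\omega$, let $X_m,Y_m$ be nonempty finite sets and let $R_m\subseteq X_m\times Y_m$. Assume that any $m$ or fewer elements of $X_m$ have a common neighbour in $Y_m$. Then there are an ultrafilter $U$, a function $g$ with $\lim_Ug=\infty$, and elements $y_\alpha\in\prod Y_{g(n)}/U$ for $0<\alpha<\kappa$, such that each element of $\prod X_{g(n)}/U$ is related to $y_\alpha$ for all sufficiently large $\alpha$.
\end{lemma}

\begin{proof}
Assume $X_m,Y_m\subseteq\omega$ and use Lemma \ref{transfer}. Fix surjections $\pi_m:\omega\to Y_m$. Put $g=g_0$ and $y_\alpha(n)=\pi_{g(n)}(g_\alpha(n))$. Each $a\in\prod X_{g(n)}$ is bounded. By the ccc, $\hat a$ depends only on coordinates below some $\alpha(a)$ with $0<\alpha(a)<\kappa$. It suffices to prove the finite intersection property for the sets
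\[\{n:g(n)>l\}\ \ (l<\omega),\qquad\{n:a(n)\,R_{g(n)}\,y_\alpha(n)\}\ \ (\alpha\ge\alpha(a)).\]

Given finitely many of them, we find a condition below all their $h$-images. Start by giving $\dot c_0$ a value $m$ larger than the number of sets and than all the $l$ involved. Treat the finitely many $\alpha$ in increasing order. At $\alpha$, extend the condition on coordinates below $\alpha$ to decide the names $\hat a$ paired with $\alpha$. Then choose the value of $\dot c_\alpha$ so that $\hat y_\alpha=\pi_m(\dot c_\alpha)$ is a common neighbour of the decided values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jarden}]
Clearly (c) implies (b), and (b) implies (a) by (Iso). Assume that CH fails, and fix a theory as in (c). Choose finite fields $K_m$ satisfying its first $m$ sentences and realizing all $\mathsf E$-patterns on at most $m$ elements.

Apply Lemma \ref{limit} to $\mathsf E$ with $\kappa=\aleph_1$. We get a model $L_1=\prod K_{g(n)}/U_1$ of the theory with the following property.
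\begin{enumerate}
\item[$(+)$] There are $y_i$, for $i<\omega_1$, such that each element $a$ satisfies $\mathsf E(a,y_i)$ for all large $i$.
\end{enumerate}
Apply it to $\neg\mathsf E$ with $\kappa=\aleph_2$. We get a model $L_2=\prod K_{g'(k)}/U_2$ with the following property.
\begin{enumerate}
\item[$(-)$] There are $z_\alpha$, for $\alpha<\omega_2$, such that each element $a$ satisfies $\neg\mathsf E(a,z_\alpha)$ for all large $\alpha$.
\end{enumerate}
No field has both properties. Indeed, $(-)$ gives $\alpha$ with $\neg\mathsf E(y_i,z_\alpha)$ for all $i<\omega_1$, while $(+)$ gives $\mathsf E(z_\alpha,y_i)$ for large $i$.

Let $U$ be the ultrafilter on $\omega\times\omega$ consisting of the sets $Z$ with
\[\{k:\{n:(k,n)\in Z\}\in U_1\}\in U_2.\]
The $U$-ultraproduct of the fields $(k,n)\mapsto K_{g'(k)}$ is isomorphic to $L_2$, because a finite field is its own ultrapower. The $U$-ultraproduct of the fields $(k,n)\mapsto K_{g(n)}$ is isomorphic to $L_1^\omega/U_2$. This field still satisfies $(+)$, since each of its elements is represented by countably many elements of $L_1$. So the two ultraproducts are nonisomorphic models of the given theory.
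\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
(1) Let $U$ be nonprincipal and let $N=(\omega,[\omega]^{<\omega},\in)$, which is independent. Choose $f_i$, for $i<\omega_1$, such that every function $\omega\to\omega$ is everywhere below some $f_i$. We build an increasing chain of internal involutions $\pi_i$ of bounded subsets of $\omega^\omega/U$. At limit stages an upper bound exists by $\aleph_1$-saturation.

Given $\pi_i$, choose distinct $b_i,b_i'$ outside its domain with $b_i\ge\mathrm{id}/U$ and $b_i'>f_i(b_i)$. Extend $\pi_i$ by exchanging them. Then extend by the identity so that the domain includes $[0,f_i/U]$.

The union $F$ is an involution of $\omega^\omega/U$ which is internal on every bounded interval. So it induces an automorphism of $N^\omega/U$. Suppose that $F=\prod F_n/U$. Choose $i$ with $f_i(m)\ge F_n(m)$ for all $n\le m$. Then $F(b_i)\le f_i(b_i)$, a contradiction.

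\medskip
(2) and (3). View fields in a finite relational vocabulary. There are finitely many classes for the Ehrenfeucht--Fra\"\i ss\'e game of length $m^2$. So there are nonisomorphic finite fields $K_m,K'_m$ for which the second player wins this game.

Suppose that $\lim_Ug=\infty$, and put $s=g/U$. Assume that the disjoint union of $\prod K_{g(n)}/U$ and $\prod K'_{g(n)}/U$ is covered by $\aleph_1$ internal sets of internal size at most $s$. We claim that the two fields are isomorphic.

Call an internal partial map $\pi=\prod\pi_n/U$ \emph{safe} if $|\pi|\le s^2-ks$ for every $k<\omega$ and, for $U$-most $n$, the second player can play $g(n)^2-|\pi_n|$ more rounds from $\pi_n$ and win. The empty map is safe. A safe map extends to a safe map whose domain and range together cover any given internal set of size at most $s$: play the elements not yet covered. A countable chain of safe maps has a safe upper bound, by $\aleph_1$-saturation. The union of a suitable chain of length $\omega_1$ is therefore an isomorphism.

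For (2), recall Bartoszy\'nski's characterization of $\operatorname{cof}(\mathrm{null})$ (see \cite{BJ}). If this cardinal is $\aleph_1$, there are $\aleph_1$ sequences $\langle S_n:n<\omega\rangle$ with $|S_n|\le n$ such that each $a\in\omega^\omega$ satisfies $a(n)\in S_n$ for all but finitely many $n$, for one of these sequences. So the covering assumption holds for $g=\mathrm{id}$ and every nonprincipal $U$.

For (3), apply Lemma \ref{limit} with $\kappa=\aleph_1$. Let $X_m$ be the disjoint union of $K_m$ and $K'_m$, let $Y_m$ be the set of its subsets of size at most $m$, and let $R_m$ be membership. The resulting $U$ and $g$ satisfy the covering assumption, so the fields $K_{g(n)}$ and $K'_{g(n)}$ are as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{DT} B. De Bondt and A. Thom, \emph{A universal sofic ultraproduct group with trivial outer automorphism group}, arXiv:2612.15138.

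\bibitem{Du} J.-L. Duret, \emph{Les corps faiblement alg\'ebriquement clos non s\'eparablement clos ont la propri\'et\'e d'ind\'ependance}, in: Model Theory of Algebra and Arithmetic, Lecture Notes in Math. 834, Springer, 1980.

\bibitem{EK} R. Engelking and M. Kar\l owicz, \emph{Some theorems of set theory and their topological consequences}, Fund. Math. 57 (1965), 275--285.

\bibitem{FS} I. Farah and S. Shelah, \emph{A dichotomy for the number of ultrapowers}, J. Math. Log. 10 (2010), 45--81.

\bibitem{GS} M. Golshani and S. Shelah, \emph{The Keisler--Shelah isomorphism theorem and the continuum hypothesis}, arXiv:2108.03977.

\bibitem{Go} T. Goto, \emph{Keisler's theorem and cardinal invariants}, arXiv:2109.04438.

\bibitem{J} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{LT} P. L\"ucke and S. Thomas, \emph{Automorphism groups of ultraproducts of finite symmetric groups}, Comm. Algebra 39 (2011), 3625--3630.

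\bibitem{72} S. Shelah, \emph{Models with second order properties I. Boolean algebras with no definable automorphisms}, Ann. Math. Logic 14 (1978), 57--72.

\bibitem{I} S. Shelah, \emph{Vive la diff\'erence I. Nonisomorphism of ultrapowers of countable models}, in: Set Theory of the Continuum, MSRI Publ. 26, Springer, 1992, 357--405.

\bibitem{II} S. Shelah, \emph{Vive la diff\'erence II. The Ax--Kochen isomorphism theorem}, Israel J. Math. 85 (1994), 351--390.

\bibitem{III} S. Shelah, \emph{Vive la diff\'erence III}, Israel J. Math. 166 (2008), 61--96; arXiv:math/0112237.

\bibitem{482} S. Shelah, \emph{Compactness of the quantifier on ``Complete embedding of BA's''}, arXiv:1601.03596.

\bibitem{Vi} M. Viale, \emph{Guessing models and generalized Laver diamond}, Ann. Pure Appl. Logic 163 (2012), 1660--1678.

\bibitem{We} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. 34 (1948), 204--207.

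\end{thebibliography}

\end{document}
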